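\documentclass[10pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sk}{sb}
\newcommand{\SKB}{\mathsf{SKB}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Rad}{\mathsf{RadRng}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ob}{\overline{\Omega}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
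\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Homology of skew braces in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 18G50, 16T25; Secondary: 18E13, 20J05, 55U10}
\keywords{Skew brace, Radical ring, Comonadic homology, Hopf formulae, Free resolution, Loop group}

\begin{document}

\begin{abstract}
We construct an explicit functorial free simplicial resolution of an arbitrary skew brace $A$, finitely generated in each degree when $A$ is finite. It computes the comonadic homology of $A$ in all degrees and relative to every subvariety, as well as the Quillen cohomology of $A$ with arbitrary coefficients. Relative to groups, the homology consists of the homotopy groups of the cofibre of $\B A_\circ\to\B(A_+\rtimes A_\circ)$. Relative to abelian groups it is the homology of this space, and relative to radical rings it is the homology of a cobar construction on its chains. For finite $A$ all these groups are finite, whereas the second homology relative to braces need not be finitely generated.
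\end{abstract}

\maketitle

\section{Introduction}

Braces \cite{Rump} and skew braces \cite{GV} were introduced as algebraic tools for producing set-theoretic solutions of the Yang--Baxter equation. A \emph{skew brace} is a set $A$ with two group structures $A_+=(A,+)$ and $A_\circ=(A,\circ)$ related by the identity $a\circ(b+c)=a\circ b-a+a\circ c$. Skew braces form a semi-abelian variety $\SKB$. Among its subvarieties are the groups $\Grp$ (the two operations agree), the abelian groups $\Ab$, the braces $\BR$ (the addition is commutative) and the radical rings $\Rad$ (with $a\circ b=a+ab+b$).

For each subvariety $\X$, the comonadic method \cite{BB,EVdL} attaches to $A$ homology objects $\HH_n(A,\X)$, $n\ge1$. Gran, Letourmy and Vendramin \cite{GLV} described the central extensions relative to $\Grp$, $\Rad$ and $\Ab$. From this they obtained five-term exact sequences and Hopf formulae
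\begin{equation}\label{eq:Hopf}
\HH_2(A,\X)\cong\frac{K\cap[F,F]_\X}{[K,F]_\X}
\end{equation}
with explicit commutators, where $A=F/K$ and $F$ is a free skew brace. These formulae concern degree two, and to evaluate them one has to calculate inside $F$. The higher Hopf formulae of \cite{EGVdL} apply in every degree, but they require multiple free presentations.

A second line of work starts from cochains. Lebed and Vendramin \cite{LeV} defined cohomology groups of braces. The Schur multiplier of a skew brace was studied in \cite{LV}, and Rathee and Yadav \cite{RY} compared second cohomology with that of the group
\[
\Gamma_A=A_+\rtimes A_\circ .
\]
The work closest to ours is a recent article of Letourmy \cite{Let}. He equips $\Gamma_A$ with two idempotent endomorphisms, defines homology and cohomology in all degrees as Tor and Ext functors, and relates them to relative group homology. He also proves that his second integral homology is $\HH_2(A,\Ab)$. To our knowledge, no such comparison was available in higher degrees, or for $\Grp$ and $\Rad$.

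The purpose of this article is to determine $\HH_n(A,\X)$ for all $n$, without reference to a presentation of $A$. In Section \ref{sec:free} we show how to complete a group with two suitable idempotents to a skew brace by adjoining free generators. In Section \ref{sec:res} we apply this completion to Kan's loop group of the nerve $\B\Gamma_A$. Our main result (Theorem \ref{thm:main}) states that the outcome is a free resolution $\K_\bullet A$ of $A$, given by explicit generators and face maps. Thus
\[
\HH_n(A,\X)\cong\pi_{n-1}(I\K_\bullet A)
\]
for every subvariety $\X$, with reflector $I$, and every $n\ge1$. The resolution plays the role that Koszul duality plays for post-Lie algebras \cite{Val}. It also shows that Letourmy's cochain complex computes Quillen cohomology in all degrees and for all Beck modules (Theorem \ref{thm:coh}). For groups with a fixed group of operators, comparisons of this kind go back to \cite{CGO}. The difficulty in our setting is that the operator group $A_\circ$ varies with $A_+$ and must remain in bijection with it.

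Sections \ref{sec:grp} and \ref{sec:rad} treat the three subvarieties of \cite{GLV}. Let $Y_A=\B\Gamma_A/\B A_\circ$. For all $n\geq 1$ we obtain natural isomorphisms
\begin{align}
\HH_n(A,\Grp)&\cong\pi_n(Y_A),\label{eq:iGrp}\\
\HH_n(A,\Ab)&\cong H_n(Y_A;\Z),\label{eq:iAb}\\
\HH_n(A,\Rad)&\cong H_{n-1}(\Ob A),\label{eq:iRad}
\end{align}
where $\Ob A$ is an explicit differential graded ring (Theorems \ref{thm:grp} and \ref{thm:rad}). For $n=2$ they evaluate the quotients \eqref{eq:Hopf}; the case $n=2$ of \eqref{eq:iAb} is due to Letourmy. Formula \eqref{eq:iGrp} shows, for instance, that $\pi_n(S^2)$ is a direct summand of $\HH_n(\Z,\Grp)$.

For $\X=\BR$ Theorem \ref{thm:main} applies, but we have no smaller model than $I\K_\bullet A$. Section \ref{sec:br} shows that this case is different in nature, since $\HH_2((\Z/2)^3,\BR)$ is not finitely generated. We also add there a condition that is missing from the description of $\BR$-central extensions in \cite[Remark 4.14]{GLV}. The last section proves that the groups \eqref{eq:iGrp}--\eqref{eq:iRad} are finite whenever $A$ is finite.

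\section{Preliminaries}\label{sec:prel}

In a skew brace we write $a'$ for the inverse of $a$ in $A_\circ$, and we put $\lambda_a(b)=-a+a\circ b$ and $a*b=\lambda_a(b)-b$. The map $\lambda$ is an action of $A_\circ$ on $A_+$ by automorphisms, and $\Gamma_A$ is the set $A\times A$ with the product $(a,x)(b,y)=(a+\lambda_x(b),x\circ y)$. To avoid a clash with $*$, free products of groups are denoted by $\amalg$. The free group on a set $T$ is $\Fr(T)$.

We use the language of \cite[Definition 2.3]{Let}.

\begin{definition}
A \emph{section pair} is a group $\Gamma$ with endomorphisms $\xi,\zeta$ such that $\xi\xi=\xi\zeta=\xi$ and $\zeta\zeta=\zeta\xi=\zeta$. Morphisms are group homomorphisms commuting with $\xi$ and $\zeta$.
\end{definition}

For a section pair we always write $G=\xi(\Gamma)$ and $N=\Ker\xi=\Ker\zeta$, so that $\Gamma=N\rtimes G$. The group $G$ acts on the set $N$ by
\[
g\cdot n=\zeta(g)\,n\,g^{-1}.
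\]
We call $\Gamma$ \emph{semiregular} if this action is free, and \emph{regular} if it is free and transitive. If $g\cdot n=n$ then $\zeta(g)=ngn^{-1}$. Hence $\Gamma$ is semiregular as soon as $\zeta(g)$ is not conjugate to an element of $G$ for any $1\ne g\in G$. The converse also holds: if $\zeta(g)=nhn^{-1}$ with $n\in N$ and $h\in G$, then applying $\xi$ gives $h=g$.

The group $\Gamma_A$ is a section pair, with $\xi(a,x)=(0,x)$ and $\zeta(a,x)=(x,x)$. Here $N=A_+$, the group $G=G_A$ is a copy of $A_\circ$, and the action is $x\cdot a=x\circ a$. The functor $A\mapsto\Gamma_A$ is an equivalence from $\SKB$ to the category of regular section pairs. This is the description of skew braces by bijective $1$-cocycles \cite{GV}, in the form given in \cite[Proposition 2.6]{Let}.

Let $\X$ be a subvariety of $\SKB$. We denote its reflector by $I$ and the kernel of $A\to IA$ by $R(A)$. A \emph{free resolution} of $A$ is a simplicial skew brace $F_\bullet$ with a weak equivalence $F_\bullet\to A$ to the constant object, such that each $F_n$ is free on a set $X_n$ and the degeneracies map $X_n$ into $X_{n+1}$. The comonadic resolution is an example. Free resolutions are cofibrant and fibrant in the model structure of \cite[Chapter II, \S4]{Qui}. Any two of them are therefore simplicially homotopy equivalent over $A$, and morphisms lift uniquely up to homotopy. Since degreewise application of a functor preserves simplicial homotopies, the homology of \cite{BB,EVdL,GLV} is given, naturally in $A$, by
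\[
\HH_n(A,\X)=\pi_{n-1}(IF_\bullet)\qquad(n\ge1)
\]
for any free resolution. For $n\ge2$ this is an abelian group, on which the two operations agree.

For an extension (that is, a surjective morphism) $A\to B$ with kernel $K$, put
\[
[K,A]_\X=\{k\in K\mid (k,0)\in R(A\times_BA)\}.
\]
The extension is \emph{central} if $[K,A]_\X=0$, or equivalently if $R(A\times_BA)$ lies in the diagonal. By \cite{EVdL}, formula \eqref{eq:Hopf} holds with this denominator and with $[F,F]_\X=R(F)$, and there is an exact sequence
\begin{equation}\label{eq:five}
\HH_2(A,\X)\to\HH_2(B,\X)\to K/[K,A]_\X\to IA\to IB\to0 .
\end{equation}

Our reference for simplicial methods is \cite{GJ}. The nerve $\B\Gamma$ of a group has simplices $[\gamma_0|\cdots|\gamma_n]$; the face $d_0$ omits $\gamma_0$, and $s_0$ inserts $1$ in front. The \emph{loop group} $\LL_\bullet Y$ of a simplicial set $Y$ with one vertex \cite{Kan} is generated in degree $n$ by symbols $\tau(y)$, $y\in Y_{n+1}$, subject only to $\tau(s_0z)=1$. Its simplicial operators are
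\begin{equation}\label{eq:Kan}
\begin{gathered}
d_0\tau(y)=\tau(d_1y)\,\tau(d_0y)^{-1},\qquad d_i\tau(y)=\tau(d_{i+1}y)\quad(i\ge1),\\
s_i\tau(y)=\tau(s_{i+1}y)\quad(i\ge0).
\end{gathered}
\end{equation}
Kan's theorem gives natural isomorphisms
\[
\pi_{n-1}(\LL_\bullet Y)\cong\pi_n(Y),\qquad \pi_{n-1}\bigl((\LL_\bullet Y)_{\mathrm{ab}}\bigr)\cong H_n(Y;\Z)\qquad(n\ge1).
\]
Moreover, $\tau[\gamma_0|\cdots|\gamma_n]\mapsto\gamma_0$ is a weak equivalence $\LL_\bullet\B\Gamma\to\Gamma$.

We need three further standard facts. A degreewise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals. For a simplicial group, $\pi_{n+1}(\diag\B\Gamma_\bullet)\cong\pi_n(\Gamma_\bullet)$ naturally. Finally, the quotient map of a free action of a simplicial group is a Kan fibration.

\section{Free skew braces}\label{sec:free}

To turn a section pair into a skew brace, one has to make its action transitive. We do this in countably many functorial steps.

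\begin{definition}
For a section pair $\Gamma$, let $\Gamma^\sharp$ be the group obtained from $\Gamma$ by adjoining generators $y_n$, $n\in N$, subject to
\[
y_1=1,\qquad y_{g\cdot n}=g\,y_n\quad(g\in G,\ n\in N).
\]
We extend $\xi$ and $\zeta$ by $\xi(y_n)=y_n$ and $\zeta(y_n)=ny_n$.
\end{definition}

The relations are preserved by $\zeta$, because $(g\cdot n)y_{g\cdot n}=\zeta(g)ny_n$, and clearly also by $\xi$. Thus $\Gamma^\sharp$ is a section pair, depending functorially on $\Gamma$. Its subgroup $G^\sharp=\xi(\Gamma^\sharp)$ is generated by $G$ and the $y_n$, and $y_n\cdot1=n$.

\begin{lemma}\label{lem:univ}
Every morphism $\phi$ from $\Gamma$ to a regular section pair $\Delta$ extends uniquely to $\Gamma^\sharp$.
\end{lemma}

\begin{proof}
An extension must send $y_n$ to the unique $h_n\in\xi(\Delta)$ with $h_n\cdot1=\phi(n)$. These elements satisfy $h_1=1$, $h_{g\cdot n}=\phi(g)h_n$, $\xi(h_n)=h_n$ and $\zeta(h_n)=\phi(n)h_n$, so they do define a morphism.
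\end{proof}

\begin{lemma}\label{lem:step}
Let $\Gamma$ be semiregular, and let $T\subset N$ be a set of representatives of the orbits other than $G\cdot1$. Then
\[
\Gamma^\sharp=\Gamma\amalg\Fr(y_u\mid u\in T),\qquad G^\sharp=G\amalg\Fr(y_u\mid u\in T),
\]
and $\Gamma^\sharp$ is semiregular.
\end{lemma}

\begin{proof}
As the action is free, the relations merely express each $y_n$ in terms of $G$ and the $y_u$. This gives the two decompositions. Let $1\neq g\in G^\sharp$. We must show that $\zeta(g)$ is not conjugate to an element of $G^\sharp$, and we may replace $g$ by a conjugate in $G^\sharp$. If $g\in G$, the claim follows from the semiregularity of $\Gamma$, by applying the retraction $\Gamma^\sharp\to\Gamma$ that kills the $y_u$. So we may assume that
\[
g=y_{u_1}^{\epsilon_1}g_1\cdots y_{u_k}^{\epsilon_k}g_k\qquad(k\ge1,\ u_r\in T,\ \epsilon_r=\pm1,\ g_r\in G)
\]
is cyclically reduced. This means that $g_r\ne1$ whenever $u_{r+1}=u_r$ and $\epsilon_{r+1}=-\epsilon_r$, with indices taken modulo $k$.

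Put $(a_r,b_r)=(u_r,1)$ if $\epsilon_r=1$, and $(a_r,b_r)=(1,u_r)$ if $\epsilon_r=-1$. Then $\zeta(y_{u_r}^{\epsilon_r})=a_ry_{u_r}^{\epsilon_r}b_r^{-1}$, so $\zeta(g)$ is conjugate to
\[
w=y_{u_1}^{\epsilon_1}\gamma_1\cdots y_{u_k}^{\epsilon_k}\gamma_k,\qquad\gamma_r=b_r^{-1}\zeta(g_r)a_{r+1}\in\Gamma .
\]
If $u_{r+1}=u_r$ and $\epsilon_{r+1}=-\epsilon_r$, then $a_{r+1}=b_r$, and $\gamma_r$ is conjugate to $\zeta(g_r)\ne1$. Hence $w$ is cyclically reduced.

Choose $r$ with $(\epsilon_r,\epsilon_{r+1})\ne(1,-1)$, so that $a_{r+1}$ and $b_r$ are not both $1$. Suppose that $\gamma_r\in G$. Then $\gamma_r=\xi(\gamma_r)=g_r$, that is, $g_r\cdot a_{r+1}=b_r$. Both $a_{r+1}$ and $b_r$ lie in the set $T\cup\{1\}$ of orbit representatives, and the action is free. So $a_{r+1}=b_r\ne1$ and $g_r=1$. This forces $u_{r+1}=u_r$ and $(\epsilon_r,\epsilon_{r+1})=(-1,1)$, a contradiction. Hence $\gamma_r\notin G$.

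In a free product, a cyclically reduced word of length at least two is determined by its conjugacy class up to cyclic permutation of its syllables \cite[Theorem IV.1.4]{LS}. Since $w$ has the syllable $\gamma_r\in\Gamma\setminus G$, it is not conjugate to an element of $G^\sharp$.
\end{proof}

Let $\widehat\Gamma$ be the colimit of $\Gamma\to\Gamma^\sharp\to\Gamma^{\sharp\sharp}\to\cdots$, and let $\widehat G=\xi(\widehat\Gamma)$.

\begin{proposition}\label{prop:hat}
If $\Gamma$ is semiregular, then $\widehat\Gamma$ is regular. The corresponding skew brace $\sk(\Gamma)$ satisfies
\[
\Hom(\sk(\Gamma),B)\cong\Hom(\Gamma,\Gamma_B)
\]
naturally in $\Gamma$ and in the skew brace $B$. Moreover, $\widehat\Gamma=\Gamma\amalg\Phi$ and $\widehat G=G\amalg\Phi$ for some free group $\Phi$.
\end{proposition}

\begin{proof}
The action is free at every stage by Lemma \ref{lem:step}, hence free in the colimit. It is transitive because an element $n$ of the kernel at one stage equals $y_n\cdot1$ at the next. The other assertions follow from Lemmas \ref{lem:univ} and \ref{lem:step}.
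\end{proof}

\begin{corollary}\label{cor:free}
Let $F$ be the free skew brace on a set $X$. Then $F_\circ$ is a free group with a basis containing $X$, and $F_+$ is freely generated by the family $\bigl(\lambda_g(x)\bigr)_{g\in F,\,x\in X}$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the free group on symbols $x_0,x_1$ ($x\in X$), with $\xi(x_i)=x_0$ and $\zeta(x_i)=x_1$. It is semiregular. Its morphisms to $\Gamma_B$ are the maps $x_0\mapsto(0,b_x)$, $x_1\mapsto(b_x,b_x)$ with $b_x\in B$ arbitrary. Hence $\sk(\Gamma)=F$, and $F_\circ=\Fr(X)\amalg\Phi$. Since $\Gamma=G\amalg\Fr(x_1x_0^{-1}\mid x\in X)$, we get $\Gamma_F=G_F\amalg\Fr((x,0)\mid x\in X)$. The kernel $F_+$ of the retraction onto $G_F$ is therefore free on the $G_F$-conjugates of the elements $(x,0)$.
\end{proof}

\begin{remark}
Another construction of free skew braces is given in \cite{Orza}. The freeness of $F_+$ and $F_\circ$ can also be deduced from the results of Al-Kaabi, Ebrahimi-Fard and Manchon on free post-groups \cite{AEM}. What we need below is the functorial form of Proposition \ref{prop:hat}.
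\end{remark}

\section{A free resolution}\label{sec:res}

The key point is that completion does not change the homotopy type of a simplicial section pair that is already regular up to homotopy.

\begin{proposition}\label{prop:we}
Let $\Gamma_\bullet$ be a simplicial section pair that is semiregular in each degree. Assume that $G_\bullet\to N_\bullet$, $g\mapsto g\cdot1$, is a weak equivalence of simplicial sets. Then $\Gamma_\bullet\to\widehat\Gamma_\bullet$ is a weak equivalence.
\end{proposition}

\begin{proof}
Consider first a single semiregular section pair $\Gamma$. Let $\E N$ be the contractible simplicial set whose set of $k$-simplices is $N^{k+1}$. Let $W\subset\E N$ consist of the simplices whose entries all lie in one orbit. The simplicial map
\[
\E N\to\B\Gamma^\sharp,\qquad(n_0,\dots,n_k)\mapsto[\,y_{n_0}y_{n_1}^{-1}|\cdots|y_{n_{k-1}}y_{n_k}^{-1}\,],
\]
sends $W$ into $\B\Gamma$, since $y_{g\cdot n}y_n^{-1}=g$. We obtain maps, natural in $\Gamma$,
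\[
\B\Gamma\longrightarrow Z=\B\Gamma\cup_W\E N\longrightarrow\B\Gamma^\sharp .
\]

The second map is a weak equivalence. Indeed, choose $T$ as in Lemma \ref{lem:step}. The components of $W$ are contractible and correspond to the orbits, so the inclusion $T\cup\{1\}\subset W$ is a weak equivalence. So is the inclusion into $\E N$ of the tree formed by the edges $(u,1)$, $u\in T$. By the gluing lemma, $\B\Gamma\vee\bigvee_{u\in T}S^1\to Z$ is a weak equivalence. The circle indexed by $u$ is mapped to the loop $y_u$, so the composite to $\B\Gamma^\sharp$ is a weak equivalence by Lemma \ref{lem:step}.

Now apply this in each degree of $\Gamma_\bullet$. Then $\diag Z_\bullet\to\diag\B\Gamma^\sharp_\bullet$ is a weak equivalence, $\diag\E N_\bullet$ is weakly contractible, and $\diag W_\bullet$ is weakly equivalent to the simplicial set of orbits $O_\bullet=G_\bullet\backslash N_\bullet$. The map $N_\bullet\to O_\bullet$ is a Kan fibration, and the inclusion of its fibre $G_\bullet\cdot1$ is a weak equivalence by assumption. Hence $O_\bullet$ is weakly contractible. It follows that $\diag W_\bullet\to\diag\E N_\bullet$ is a trivial cofibration, and so is its pushout $\diag\B\Gamma_\bullet\to\diag Z_\bullet$. Therefore $\Gamma_\bullet\to\Gamma_\bullet^\sharp$ is a weak equivalence.

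The maps $G_\bullet\to G^\sharp_\bullet$ and $N_\bullet\to N^\sharp_\bullet$ are retracts of this map, through $\xi$ and $\gamma\mapsto\gamma\xi(\gamma)^{-1}$. They are thus weak equivalences too, and $\Gamma^\sharp_\bullet$ again satisfies the hypotheses. We conclude by iterating, since homotopy groups commute with filtered colimits.
\end{proof}

\begin{definition}\label{def:K}
Let $A$ be a skew brace. Let $X_n$ be the set of simplices $\sigma=[\gamma_0|\cdots|\gamma_n]$ of $\B\Gamma_A$ such that $\gamma_0\ne1$ and not all $\gamma_i$ lie in $G_A$. Let $\K_nA$ be the free skew brace on symbols $t(\sigma)$, $\sigma\in X_n$, and put $t(\sigma)=0$ for the remaining $\sigma\in\Gamma_A^{n+1}$. Define
\begin{gather*}
d_0t(\sigma)=t(d_1\sigma)-\lambda_{t(\zeta d_1\sigma)\circ t(\zeta d_0\sigma)'}\bigl(t(d_0\sigma)\bigr),\\
d_it(\sigma)=t(d_{i+1}\sigma)\quad(i\ge1),\qquad s_it(\sigma)=t(s_{i+1}\sigma)\quad(i\geq0),
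\end{gather*}
where $\zeta$ is applied to each entry. The augmentation $\K_0A\to A$ is $t[(a,x)]\mapsto a$.
\end{definition}

If $|A|=q$ is finite, then $\K_nA$ has rank $(q^2-1)q^{2n}-(q-1)q^n$.

\begin{theorem}\label{thm:main}
For every skew brace $A$, Definition \ref{def:K} gives a free resolution $\K_\bullet A\to A$, functorial in $A$. Consequently, for every subvariety $\X$ of $\SKB$ and every $n\ge1$ there is a natural isomorphism
\[
\HH_n(A,\X)\cong\pi_{n-1}(I\K_\bullet A),
\]
where $I\K_mA$ is the free object of $\X$ on $X_m$.
\end{theorem}

\begin{proof}
By functoriality, $\LL_\bullet=\LL_\bullet\B\Gamma_A$ is a simplicial section pair, and $\LL_\bullet\to\Gamma_A$ is a morphism of section pairs. The group $\LL_n$ is free on the $\tau(\sigma)$ with $\gamma_0\ne1$. Since $\xi(\Gamma_A)\cap\zeta(\Gamma_A)=1$, the subgroups $\xi(\LL_n)$ and $\zeta(\LL_n)$ are generated by disjoint parts of this basis. Hence $\LL_n$ is semiregular.

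Let $B$ be a skew brace. A group homomorphism $\LL_n\to\Gamma_B$ has the form $\tau(\sigma)\mapsto(p(\sigma),r(\sigma))$, where $p,r\colon\Gamma_A^{n+1}\to B$ are arbitrary functions vanishing when $\gamma_0=1$. It commutes with $\xi$ and $\zeta$ if and only if
\[
(p(\xi\sigma),r(\xi\sigma))=(0,r(\sigma))\quad\text{and}\quad(p(\zeta\sigma),r(\zeta\sigma))=(r(\sigma),r(\sigma)).
\]
Equivalently, $p$ vanishes on $G_A^{n+1}$ and $r(\sigma)=p(\zeta\sigma)$. Morphisms $\LL_n\to\Gamma_B$ thus correspond to arbitrary maps $X_n\to B$. By Proposition \ref{prop:hat}, $\sk(\LL_n)=\K_nA$, and the canonical map $\LL_n\to\Gamma_{\K_nA}$ is
\[
\tau(\sigma)\mapsto(t(\sigma),t(\zeta\sigma)).
\]
In $\Gamma_B$ one has $(a,x)(b,y)^{-1}=(a-\lambda_{x\circ y'}(b),x\circ y')$. So the operators of Definition \ref{def:K} are exactly those induced by \eqref{eq:Kan}, and $\K_\bullet A=\sk(\LL_\bullet)$ is an augmented simplicial skew brace, functorial in $A$. Its degeneracies map $X_n$ into $X_{n+1}$.

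The map $\LL_\bullet\to\Gamma_A$ is a weak equivalence, and hence so are its retracts $\xi(\LL_\bullet)\to G_A$ and $\Ker\xi\to A_+$. Since $\Gamma_A$ is regular, $\LL_\bullet$ satisfies the hypotheses of Proposition \ref{prop:we}. Therefore $\Gamma_{\K_\bullet A}=\widehat\LL_\bullet\to\Gamma_A$ is a weak equivalence. So is its retract $\K_\bullet A\to A$.
\end{proof}

In particular, the five-term sequence of \cite[Theorem 6.1]{GLV} has a continuation to the left with explicit terms.

\begin{corollary}\label{cor:les}
Let $A\to B$ be an extension with kernel $K$, and let $J_\bullet$ be the kernel of $I\K_\bullet A\to I\K_\bullet B$. There is a long exact sequence
\[
\cdots\to\pi_{n-1}J_\bullet\to\HH_n(A,\X)\to\HH_n(B,\X)\to\pi_{n-2}J_\bullet\to\cdots\to\HH_1(B,\X)\to0,
\]
and $\pi_0J_\bullet\cong K/[K,A]_\X$.
\end{corollary}

\begin{proof}
The map $\K_\bullet A\to\K_\bullet B$ is surjective, which gives the sequence. Its kernel $L_\bullet$ has $\pi_0L_\bullet=K$, and $J_\bullet=L_\bullet/(L_\bullet\cap R(\K_\bullet A))$. So $\pi_0J_\bullet$ is the quotient of $K$ by the image of $L_0\cap R(\K_0A)$. As $\K_0B$ is free, \eqref{eq:five} shows that this intersection is $[L_0,\K_0A]_\X$, which maps into $[K,A]_\X$.

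Conversely, the map $\K_0A\times_{\K_0B}\K_0A\to A\times_BA$ is onto. Hence any $(k,0)\in R(A\times_BA)$ lifts to some $(p,r)\in R(\K_0A\times_{\K_0B}\K_0A)$. This ideal also contains $(r,r)$, so $p-r$ is an element of $[L_0,\K_0A]_\X$ mapping to $k$.
\end{proof}

A \emph{Beck module} over $A$ is an abelian group object $E\to A$ in the category of skew braces over $A$. Its \emph{Quillen cohomology} $D^n(A,E)$ is the cohomology of the cosimplicial abelian group $\Hom_{/A}(F_\bullet,E)$, for any free resolution $F_\bullet$. The functor $A\mapsto\Gamma_A$ preserves limits, so $\Gamma_E=P\rtimes\Gamma_A$ for a $\Gamma_A$-module $P$ stable under $\xi$ and $\zeta$.

Let $C^n(A,P)$ be the group of normalised cochains $c\colon\Gamma_A^n\to P$ satisfying $c(\xi\sigma)=\xi c(\sigma)$ and $c(\zeta\sigma)=\zeta c(\sigma)$. These groups form a subcomplex of the standard cochain complex of $\Gamma_A$. It is the complex that computes Letourmy's Ext groups \cite[Theorem 3.16 and Remark 3.17]{Let}.

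\begin{theorem}\label{thm:coh}
For every Beck module $E$ over $A$ and every $n\ge1$,
\[
D^n(A,E)\cong H^{n+1}(C^\bullet(A,P)).
\]
In particular, if $A$ is free then $H^n(C^\bullet(A,P))=0$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Morphisms $\K_nA\to E$ over $A$ correspond to morphisms $\LL_n\B\Gamma_A\to P\rtimes\Gamma_A$ over $\Gamma_A$. These are the maps $\tau(\sigma)\mapsto(c(\sigma),\gamma_0)$, where $c\colon\Gamma_A^{n+1}\to P$ commutes with $\xi,\zeta$ and vanishes when $\gamma_0=1$. By \eqref{eq:Kan}, $c$ is killed by all codegeneracies exactly when it is a normalised cochain. The cofaces are
\[
(d^0c)(\sigma)=c(d_1\sigma)-\gamma_0\,c(d_0\sigma),\qquad(d^ic)(\sigma)=c(d_{i+1}\sigma)\quad(i\ge1).
\]
Their alternating sum is the negative of the standard coboundary. Now apply Theorem \ref{thm:main}. If $A$ is free, the constant simplicial object is also a free resolution, so $D^n(A,E)=0$ for $n\ge1$.
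\end{proof}

\section{The subvarieties of groups and of abelian groups}\label{sec:grp}

Let $Y_A$ be the quotient simplicial set $\B\Gamma_A/\B G_A$.

\begin{theorem}\label{thm:grp}
For every skew brace $A$ and every $n\ge1$ there are natural isomorphisms
\[
\HH_n(A,\Grp)\cong\pi_n(Y_A),\qquad
\HH_n(A,\Ab)\cong H_n(Y_A;\Z)\cong\frac{H_n(A_+\rtimes A_\circ;\Z)}{H_n(A_\circ;\Z)} .
\]
\end{theorem}

\begin{proof}
The reflection of $\K_nA$ into $\Grp$ is the free group on $X_n$, and $X_n$ is the set of $(n+1)$-simplices of $Y_A$ outside the image of $s_0$. In a group all the maps $\lambda_a$ are trivial, so the formulae of Definition \ref{def:K} become \eqref{eq:Kan}. Thus the reflection of $\K_\bullet A$ into $\Grp$ is $\LL_\bullet Y_A$, and its reflection into $\Ab$ is $(\LL_\bullet Y_A)_{\mathrm{ab}}$. Theorem \ref{thm:main} and Kan's theorem give the first two isomorphisms. The last one holds because $G_A$ is a retract of $\Gamma_A$.
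\end{proof}

The fundamental group of $Y_A$ is $Q=A/(A*A)$. For $n\ge2$, the universal cover of $Y_A$ has homology
\begin{equation}\label{eq:cover}
H_n(\widetilde Y_A;\Z)\cong H_n(\B\Gamma_A,\B G_A;\Z Q).
\end{equation}
By the Hurewicz theorem, the Hopf quotient \eqref{eq:Hopf} for $\X=\Grp$ is therefore the relative homology group $H_2(\B\Gamma_A,\B G_A;\Z Q)$.

\begin{example}
Let $Q$ be a group, regarded as a skew brace. Then $\Gamma_Q=Q\times Q$. The universal cover of $Y_Q$ is obtained from $\E Q\times\B Q$ by collapsing each subspace $\{q\}\times\B Q$ to a point. Up to homotopy it is the join of the discrete set $Q$ with $\B Q$. Hence
\[
\HH_n(Q,\Grp)\cong\pi_n\Bigl(\bigvee_{Q\setminus\{1\}}\Sigma\B Q\Bigr)\qquad(n\ge2).
\]
In particular $\HH_n(\Z/2,\Grp)\cong\pi_n(\Sigma\mathbb{RP}^\infty)$, and $\pi_n(S^2)$ is a direct summand of $\HH_n(\Z,\Grp)$. By contrast, $\HH_n(\Z,\Ab)=0$ for $n\ge3$. For arbitrary $Q$ the K\"unneth formula gives $\HH_2(Q,\Ab)\cong H_2(Q;\Z)\oplus(Q_{\mathrm{ab}}\otimes Q_{\mathrm{ab}})$, in agreement with the cohomological computation in \cite{LV}.
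\end{example}

\section{The subvariety of radical rings}\label{sec:rad}

In this section $I$ is the reflector onto $\Rad$. Our aim is to replace the simplicial radical ring $I\K_\bullet A$ by an ordinary chain complex.

Let $C_\bullet$ be the reduced normalised chain complex of $Y_A$. For $n\geq1$, a basis of $C_n$ consists of the simplices $\sigma=[\gamma_1|\cdots|\gamma_n]$ with all $\gamma_i\ne1$ and not all $\gamma_i\in G_A$; the other simplices are zero. Put
\[
\Delta\sigma=\sum_{i=1}^{n-1}[\zeta\gamma_1|\cdots|\zeta\gamma_i]\otimes[\gamma_{i+1}|\cdots|\gamma_n].
\]
On the reduced chains of $\B\Gamma_A$, this is the reduced Alexander--Whitney coproduct followed by $\zeta\otimes1$. It is a chain map, and it is coassociative because $\zeta$ is an idempotent endomorphism. It descends to $C_\bullet$, since the second tensor factor lies in $\B G_A$ whenever $\sigma$ does. We can therefore form the cobar construction \cite{Adams}.

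\begin{definition}
Let $V_{n-1}$ be a copy of $C_n$, with $\sigma$ written as $\langle\sigma\rangle$. Let $\Omega A$ be the tensor ring on the graded group $V$, with the graded derivation given by $d\langle\gamma\rangle=0$ and, for $n\ge2$,
\begin{equation}\label{eq:cobar}
d\langle\sigma\rangle=\sum_{i=0}^n(-1)^i\langle d_i\sigma\rangle-\sum_{i=1}^{n-1}(-1)^i\langle\zeta\gamma_1|\cdots|\zeta\gamma_i\rangle\langle\gamma_{i+1}|\cdots|\gamma_n\rangle .
\end{equation}
We write $\Ob A$ for the ideal generated by $V$, so that $\Omega A=\Z\oplus\Ob A$.
\end{definition}

\begin{lemma}\label{lem:H0}
There is a natural isomorphism of rings $H_0(\Ob A)\cong IA$, which sends $\langle(a,x)\rangle$ to the class of $a$.
\end{lemma}

\begin{proof}
The non-unital ring $H_0(\Ob A)$ has generators $\langle\gamma\rangle$, $\gamma\in\Gamma_A$, and relations
\[
\langle g\rangle=0\quad(g\in G_A),\qquad\langle\gamma\delta\rangle=\langle\gamma\rangle+\langle\delta\rangle+\langle\zeta\gamma\rangle\langle\delta\rangle .
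\]
Taking $\delta\in G_A$ shows that $\bar a=\langle(a,x)\rangle$ does not depend on $x$. The relations then read $\overline{a+\lambda_x(b)}=\bar a+\bar b+\bar x\bar b$. They are equivalent to
\[
\overline{a+b}=\bar a+\bar b,\qquad\overline{a*b}=\bar a\bar b .
\]
Hence $a\mapsto\bar a$ is onto and $\overline{a\circ b}=\bar a+\bar a\bar b+\bar b$, so the ring is radical. By its presentation, it is the universal radical ring receiving a morphism from $A$.
\end{proof}

We recall a standard criterion for acyclicity. Let $\Omega$ be a differential graded algebra over a field whose underlying algebra is the tensor algebra on a non-negatively graded space $V$, and let $S=H_0(\Omega)$. There is an exact sequence of differential graded bimodules
\begin{equation}\label{eq:bimod}
0\to\Omega\otimes V\otimes\Omega\to\Omega\otimes\Omega\to\Omega\to0,\qquad1\otimes v\otimes1\mapsto v\otimes1-1\otimes v,
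\end{equation}
whose first two terms are semifree. It induces a differential on $S\otimes V\otimes S$. Below, $\Tor^\Omega$ denotes the homology of the derived tensor product.

\begin{lemma}\label{lem:hur}
If $H_m(S\otimes V\otimes S)=0$ for all $m\ge1$, then $H_m(\Omega)=0$ for all $m\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:bimod}, $\Tor^\Omega_{m+1}(S,S)\cong H_m(S\otimes V\otimes S)=0$ for $m\ge1$. Suppose that $m\ge1$ is minimal with $H_m(\Omega)\ne0$. The kernel $J$ of $\Omega\to S$ has no homology below degree $m$, and $H_m(J)=H_m(\Omega)$. Hence
\[
\Tor^\Omega_{m+1}(S,S)\cong\Tor_m^\Omega(J,S)\cong H_m(\Omega)\otimes_SS\ne0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $F$ is a free skew brace, then $H_m(\Omega F)=0$ for all $m\ge1$.
\end{proposition}

\begin{proof}
It is enough to prove this after tensoring with an arbitrary field $k$. Indeed, $\Omega F$ is a complex of free abelian groups, so the universal coefficient theorem will then show that $H_m(\Omega F)$ is both torsion and torsion-free for $m\ge1$.

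Let $U=IF$. By Lemma \ref{lem:H0}, $S=H_0(k\otimes\Omega F)=k\otimes(\Z\oplus U)$. Write $V$ for $k\otimes V$, and let $M$ be an $S$-bimodule over $k$. Bimodule maps $S\otimes V_{n-1}\otimes S\to M$ are the normalised functions $f\colon\Gamma_F^n\to M$ vanishing on $G_F^n$. By \eqref{eq:cobar}, the coboundary of $f$ at $\sigma=[\gamma_1|\cdots|\gamma_{n+1}]$ is
\begin{equation}\label{eq:cob}
(1+\langle\zeta\gamma_1\rangle)f(d_0\sigma)+\sum_{i=1}^{n+1}(-1)^if(d_i\sigma)+(-1)^{n+1}f(\zeta d_{n+1}\sigma)\langle\gamma_{n+1}\rangle .
\end{equation}
We identify this complex with one of the complexes in Theorem \ref{thm:coh}.

The split extension $M\rtimes U$ with $M^2=0$ is a radical ring, and $E=F\times_U(M\rtimes U)$ is a Beck module over $F$. For any radical ring $B$, the map $(a,x)\mapsto\left(\begin{smallmatrix}1+x&a\\0&1\end{smallmatrix}\right)$ identifies $\Gamma_B$ with a group of matrices over $\Z\oplus B$. So the module $P$ associated with $E$ is the group $M^2$ of row vectors, with
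\[
\gamma v=(1+\langle\zeta\gamma\rangle)\,v\,\rho(\gamma)^{-1},\qquad\rho(\gamma)=\begin{pmatrix}1+\langle\zeta\gamma\rangle&\langle\gamma\rangle\\0&1\end{pmatrix}.
\]
On $P$, the maps $\xi$ and $\zeta$ are right multiplication by $e_\xi=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $e_\zeta=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$.

To a normalised cochain $c\colon\Gamma_F^n\to P$ associate $h(\sigma)=c(\sigma)\rho(\gamma_1\cdots\gamma_n)$. For $\theta\in\{\xi,\zeta\}$ one has $e_\theta\rho(\theta\gamma)=\rho(\gamma)e_\theta$. Hence $c\in C^n(F,P)$ if and only if $h(\theta\sigma)=h(\sigma)e_\theta$ for both $\theta$. This holds exactly when $h(\sigma)=(f(\zeta\sigma),f(\sigma))$ for a normalised function $f$ vanishing on $G_F^n$. Under $c\mapsto h$, the standard coboundary becomes
\[
(1+\langle\zeta\gamma_1\rangle)h(d_0\sigma)+\sum_{i=1}^{n}(-1)^ih(d_i\sigma)+(-1)^{n+1}h(d_{n+1}\sigma)\rho(\gamma_{n+1}),
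\]
and the second coordinate of this expression is \eqref{eq:cob}.

By Theorem \ref{thm:coh}, the complex \eqref{eq:cob} is therefore exact in degrees $n\ge2$. For $M=\Hom_k(S\otimes S,k)$ it is the $k$-dual of $S\otimes V\otimes S$. So $H_m(S\otimes V\otimes S)=0$ for $m\ge1$, and Lemma \ref{lem:hur} applies.
\end{proof}

\begin{theorem}\label{thm:rad}
For every skew brace $A$ and every $n\ge1$ there is a natural isomorphism
\[
\HH_n(A,\Rad)\cong H_{n-1}(\Ob A).
\]
\end{theorem}

\begin{proof}
Consider the first quadrant double complex $(\Ob\K_pA)_m$, whose differential in the direction of $p$ is the alternating sum of the faces. For fixed $p$, Lemma \ref{lem:H0} and Proposition \ref{prop:acyclic} show that its homology is $I\K_pA$, concentrated in degree $m=0$. By Theorem \ref{thm:main}, the total complex has homology $\HH_n(A,\Rad)$ in degree $n-1$.

Now fix $m$. The abelian group $(\Ob B)_m$ is a functor of the underlying pointed set of the skew brace $B$, since only the differential involves the group operations. The augmentation $\K_\bullet A\to A$ is a weak equivalence of pointed Kan complexes, hence a pointed homotopy equivalence. So $(\Ob\K_\bullet A)_m$ is a resolution of $(\Ob A)_m$, and the total complex is quasi-isomorphic to $\Ob A$.
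\end{proof}

\section{The subvariety of braces}\label{sec:br}

In this section $\X=\BR$, so that $R(A)$ is the ideal generated by the additive commutators of $A$.

\begin{proposition}\label{prop:br}
An extension $E\to A$ with kernel $K$ is central relative to $\BR$ if and only if $K\subset Z(E_+)$ and $k*r=r*k=0$ for all $k\in K$ and $r\in R(E)$.
\end{proposition}

\begin{proof}
Let $Q=E\times_AE$. If the extension is central, then $R(Q)$ lies in the diagonal. For $k\in K$, $e\in E$ and $r\in R(E)$, this ideal contains $(k+e-k-e,0)$ and $(r,r)$. It therefore also contains $(k,0)*(r,r)=(k*r,0)$ and $(r,r)*(k,0)=(r*k,0)$. The conditions follow.

Conversely, assume the conditions and let $D=\{(r,r)\mid r\in R(E)\}$. Since $K\subset Z(E_+)$, every additive commutator of $Q$ lies in $D$. Both groups $Q_+$ and $Q_\circ$ are generated by the diagonal and $K\times0$. The set $D$ is stable under $\lambda$ and both conjugations by diagonal elements, and these three actions of $K\times0$ on $D$ are trivial. So $D$ is an ideal of $Q$, and $R(Q)\subset D$.
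\end{proof}

Thus, for $\X=\BR$, the denominator in \eqref{eq:Hopf} is the ideal generated by the elements $k+a-k-a$, $k*r$ and $r*k$, with $k\in K$, $a\in F$ and $r\in R(F)$. In \cite[Remark 4.14]{GLV} only the condition $K\subset Z(E_+)$ is stated. The next example shows that it does not suffice.

\begin{example}\label{ex:br}
Let $M=\F_2[x,x^{-1}]$, and let $\ell$ be the ring involution with $\ell(x)=x^{-1}$. On the additive group $B=M\times\F_2$ define
\[
(m_1,s_1)\circ(m_2,s_2)=\bigl(x^{(-1)^{s_1}s_2}m_1+\ell^{s_1}(m_2),\ s_1+s_2\bigr),
\]
where elements of $\F_2$ are read as the integers $0$ and $1$ in exponents. The operation is associative, because the integer $s_2+(-1)^{s_2}s_3$ is the representative of $s_2+s_3$ in $\{0,1\}$. It has identity $0$ and bijective left translations. The map
\[
\lambda_{(m_1,s_1)}(m_2,s_2)=\bigl(\ell^{s_1}(m_2)+s_2(1+x^{(-1)^{s_1}})m_1,\ s_2\bigr)
\]
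is additive, so $B$ is a brace. The element $z=(1,0)$ is fixed by every $\lambda_b$, and
\begin{equation}\label{eq:grow}
(m,0)*(0,1)=((1+x)m,0).
\end{equation}

On $E=B\times\F_2^2$ put
\[
(a,v)+(b,w)=(a+b+v_1w_2z,\ v+w),\qquad(a,v)\circ(b,w)=(a\circ b,\ v+w).
\]
Both are group operations. The map $\lambda_{(a,v)}(b,w)=(\lambda_a(b)+v_1w_2z,\,w)$ is additive, so $E$ is a skew brace. Identify $B$ with $B\times0$ and $M$ with $M\times0\subset B$. Then $B\subset Z(E_+)$, and the only non-zero additive commutator of $E$ is $z$. The projection $E\to\F_2^2$ has kernel $B$, but it is not central, since $z*(0,1)\ne0$.
\end{example}

\begin{proposition}\label{prop:infinite}
The abelian group $\HH_2((\Z/2)^3,\BR)$ is not finitely generated.
\end{proposition}

\begin{proof}
In Example \ref{ex:br}, the map $((m,s),v)\mapsto(s,v)$ is an extension $E\to(\Z/2)^3$ with kernel $M$. We have $R(E)\subset M\subset Z(E_+)$ and $M*M=0$, so this extension is central by Proposition \ref{prop:br}. By \eqref{eq:five}, the group $\HH_2((\Z/2)^3,\BR)$ maps onto $R(E)$. By \eqref{eq:grow}, the $\F_2$-vector space $R(E)$ contains $(1+x)^j$ for every $j\ge0$, so it is infinite-dimensional.
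\end{proof}

\section{Homology of finite skew braces}

The behaviour just described does not occur for the other three subvarieties.

\begin{theorem}\label{thm:finite}
Let $A$ be a finite skew brace and let $n\ge1$. Then $\HH_n(A,\Ab)$, $\HH_n(A,\Grp)$ and $\HH_n(A,\Rad)$ are finite, and $\HH_n(A,\Ab)$ is annihilated by $|A|$.
\end{theorem}

\begin{proof}
The group $H_n(\Gamma_A;\Z)$ is finite. By the transfer, multiplication by the index $|A|$ of $G_A$ factors through $H_n(G_A;\Z)$. Theorem \ref{thm:grp} now gives the assertions about $\Ab$.

The group $Q=\pi_1(Y_A)$ is finite. For $n\ge2$, the group \eqref{eq:cover} lies in an exact sequence between the finite groups $H_n(\Gamma_A;\Z Q)$ and $H_{n-1}(G_A;\Z Q)$. A simply connected space with finite reduced homology groups has finite homotopy groups \cite{Serre}. This settles the case of $\Grp$.

Finally, write $\Omega=\Omega A$ and $\Ob=\Ob A$. The ring $U=H_0(\Ob)$ is finite and radical, hence nilpotent. The ideal $\Ob$ is semifree on $V$ both as a left and as a right $\Omega$-module, and this has two consequences. First,
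\[
\Tor^\Omega_m(\Ob,\Z)=H_m(V)=H_{m+1}(Y_A;\Z)
\]
is finite for all $m\ge0$. Second, if $W$ is a finite right $U$-module, regarded as an $\Omega$-module, then $\Tor^\Omega_m(W,\Z)$ is finite for all $m$. To see this, filter $W$ by the submodules $WU^j$ to reduce to the case $WU=0$; in that case the Tor groups are the homology of $W\otimes(\Z\oplus C_\bullet)$.

Assume by induction that $H_j(\Ob)$ is finite for $j<m$, and put $H=H_m(\Ob)$. Let $J\subset\Ob$ be the submodule formed by the $m$-cycles and all elements of higher degree. Then $\Ob/J$ has only finitely many non-zero homology groups, all finite, so its Tor groups with $\Z$ are finite. Hence $\Tor^\Omega_m(J,\Z)=H/HU$ is finite. Each $HU^j/HU^{j+1}$ is a quotient of $(H/HU)\otimes U^{\otimes j}$, and $U$ is nilpotent, so $H$ is finite. Theorem \ref{thm:rad} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams. On the cobar construction. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 42:409--412, 1956.

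\bibitem{AEM} M.~J.~H. Al-Kaabi, K.~Ebrahimi-Fard, and D.~Manchon. Free post-groups, post-groups from group actions, and post-Lie algebras. arXiv:2306.08284.

\bibitem{BB} M.~Barr and J.~Beck. Homology and standard constructions. In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, pages 245--335. Springer, 1969.

\bibitem{CGO} A.~M. Cegarra, J.~M. Garc\'ia-Calcines, and J.~A. Ortega. Cohomology of groups with operators. \emph{Homology Homotopy Appl.}, 4(1):1--23, 2002.

\bibitem{EGVdL} T.~Everaert, M.~Gran, and T.~Van der Linden. Higher Hopf formulae for homology via Galois theory. \emph{Adv. Math.}, 217:2231--2267, 2008.

\bibitem{EVdL} T.~Everaert and T.~Van der Linden. Baer invariants in semi-abelian categories I: General theory; II: Homology. \emph{Theory Appl. Categ.}, 12:1--33 and 195--224, 2004.

\bibitem{GJ} P.~G. Goerss and J.~F. Jardine. \emph{Simplicial Homotopy Theory}. Progress in Mathematics 174. Birkh\"auser, 1999.

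\bibitem{GLV} M.~Gran, T.~Letourmy, and L.~Vendramin. Hopf formulae for homology of skew braces. arXiv preprint, September 2024. Numbered references are to this version.

\bibitem{GV} L.~Guarnieri and L.~Vendramin. Skew braces and the Yang--Baxter equation. \emph{Math. Comp.}, 86:2519--2534, 2017.

\bibitem{Kan} D.~M. Kan. A combinatorial definition of homotopy groups. \emph{Ann. of Math. (2)}, 67:282--312, 1958.

\bibitem{LeV} V.~Lebed and L.~Vendramin. Cohomology and extensions of braces. \emph{Pacific J. Math.}, 284(1):191--212, 2016.

\bibitem{Let} T.~Letourmy. Homology and modules of Yetter--Drinfeld braces. arXiv:2612.05564.

\bibitem{LV} T.~Letourmy and L.~Vendramin. Schur covers of skew braces. arXiv:2302.03970.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.

\bibitem{Orza} J.~Orza. A construction of the free skew brace. arXiv:2002.12131.

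\bibitem{Qui} D.~G. Quillen. \emph{Homotopical Algebra}. Lecture Notes in Math. 43. Springer, 1967.

\bibitem{RY} N.~Rathee and M.~K. Yadav. Skew brace extensions, second cohomology and complements. arXiv:2601.12371.

\bibitem{Rump} W.~Rump. Braces, radical rings, and the quantum Yang--Baxter equation. \emph{J. Algebra}, 307(1):153--170, 2007.

\bibitem{Serre} J.-P. Serre. Groupes d'homotopie et classes de groupes ab\'eliens. \emph{Ann. of Math. (2)}, 58:258--294, 1953.

\bibitem{Val} B.~Vallette. Homology of generalized partition posets. \emph{J. Pure Appl. Algebra}, 208:699--725, 2007.

\end{thebibliography}

\end{document}
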